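\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PE}{\mathrm{PoA}_{E}}
\newcommand{\PH}{\mathrm{PoA}_{H}}

\title{Tight Bayes-Nash Price of Anarchy Bounds for the Generalized Second Price Auction with Probabilistic Broad Match}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen et al.\ introduced the Generalized Second Price auction with probabilistic broad match (\textsf{PBM-GSP}). They bounded its Bayes-Nash price of anarchy by $\frac{e}{e-1}c(1+\frac1\beta)$, where $c$ is the expected homogeneity of the keywords and $\beta$ is the expressiveness of the bidding language. We show that the two losses add rather than multiply. Under the same hypotheses, the price of anarchy lies between $c+\frac1\beta-1$ and $\frac32c+\frac1\beta$. We determine it up to an additive constant for all $c$ and $\beta$, exactly on a large range of these parameters, and exactly in the single-slot case. For fully expressive systems that are homogeneous in every realization, we determine it exactly for every $c$. In particular, the Bayes-Nash price of anarchy of the ordinary GSP auction, with correlated values and conservative bidders, is exactly $e/(e-1)\approx1.582$. The best previous bounds were $1.259$ and $2.927$.
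\end{abstract}

\section{Introduction}

Search engines sell ad slots through the Generalized Second Price (GSP) auction, which ranks ads by bid and charges each click the next bid in the ranking. Advertisers bid on a limited number of keywords, so a broad-match rule is needed to connect keywords to queries. In the \textsf{PBM-GSP} mechanism of Chen, He, Liu, Qin, Tao and Wang \cite{chen}, each query is sent to one random matching keyword, and GSP is run among the bids on that keyword.

Welfare can be lost in three ways. A keyword mixes queries whose values differ by a factor of up to $c$. An advertiser may be able to bid on only a $\beta$ fraction of the keywords she values. Finally, GSP has inefficient equilibria. The known bounds on the price of anarchy (PoA) leave two large gaps.
\begin{itemize}
\item The main theorem of \cite{chen} multiplies the three losses, and gives a Bayes-Nash PoA of at most $\frac{e}{e-1}c(1+\frac1\beta)$. No lower bound of order $c/\beta$ is known.
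\item Even for the ordinary GSP auction, the Bayes-Nash PoA with conservative bidders was only known to lie between $1.259$ and $2.927$ \cite{ckk}.
\end{itemize}

We address both gaps. The earlier bounds use semi-smoothness, in which a deviation ignores the bid that the advertiser was about to make. We use only deviations \emph{above} that bid. An advertiser who already bids close to her value then hardly deviates, so her value is no longer counted twice, once as a utility and once as a threshold for others. We also observe that coarse keywords can be paid for by replicating slots in the benchmark, which leaves the cost of the keyword limit unmultiplied.

\paragraph{Our Results.}
Throughout, $c\ge1$, $0<\beta\le1$ and $r=\frac1\beta-1$. Let $\Phi=c$ if $r=0$. Otherwise let $\Phi$ be the unique solution larger than $c$ of
\begin{equation}\label{phi}
\Phi=c+r\,\frac{\Phi}{c}\ln\frac{\Phi}{\Phi-c}.
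\end{equation}
We will see that $c+r\le\Phi\le\frac32c+r$. Section 3 proves the upper bounds below, and Section 4 proves the lower bounds.
\begin{itemize}
\item (Sections 3.3 and 4.4) Under the hypotheses of \cite{chen}, the Bayes-Nash PoA lies in $[\Phi-3,\Phi+1]$ for all $c$ and $\beta$. It \emph{equals} $\Phi$ when $c>3$ and $1/\ln c\le r\le c(c-3)/2$. For example, at $c=1/\beta=10$ it is about $22.0$, whereas the bound of \cite{chen} is about $174$.
\item (Sections 3.2 and 4.1) The PoA is always at most $\frac{e}{e-1}(c+r)$. With a single slot it equals $c+r$.
\item (Sections 3.4 and 4.3) If $\beta=1$ and every realized valuation is $c$-homogeneous, the PoA equals an explicit function $\Psi(c)$. We have $\Psi(1)=\frac{e}{e-1}$, and $\Psi(c)=c$ for $c\ge2$. The first of these values is the exact Bayes-Nash PoA of GSP.
\end{itemize}

\section{Preliminaries}

\subsection{Broad-Match Auctions}

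We use the model of \cite{chen}. A distribution $P$ with full support is given on a finite set of queries. A bipartite graph $G$ joins queries to keywords, and query $q$ is sent to a neighboring keyword $s$ with probability $\pi_q(s)>0$. There are $n$ advertisers and $n$ slots, with click weights $w_1\ge\dots\ge w_n\ge w_{n+1}=0$. Advertiser $i$ has value $v_i^q\ge0$ per click on query $q$. She submits bids $b_i^s\ge0$, of which at most $\kappa$ are positive. On each keyword the positive bids are ranked, with ties broken by an arbitrary fixed order. The $k$-th bidder receives slot $k$ and pays the next bid per click, or zero if there is none.

Put $\omega_s=\sum_qP(q)\pi_q(s)$ and $P_s(q)=P(q)\pi_q(s)/\omega_s$. The \emph{keyword value} of advertiser $i$ is $v_i^s=\E_{q\sim P_s}[v_i^q]$. Her utility is $u_i=\sum_s\omega_su_i^s$, where $u_i^s$ is her utility in a GSP auction with value $v_i^s$ and bids $\mathbf b^s$. The social welfare $SW$, the revenue $\mathcal R$ and the total utility $U=SW-\mathcal R$ decompose in the same way. The benchmark is
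\[
\OPT=\sum_s\omega_s\,\E_{q\sim P_s}\Big[\sum_kw_kv^q_{[k]}\Big],
\]
where $v^q_{[k]}$ is the $k$-th largest value for query $q$.

\subsection{Solution Concepts}

The valuation profile is drawn from a public, possibly correlated, distribution with finite means. Each advertiser observes her own valuation vector. In a Bayes-Nash equilibrium, her possibly randomized bid vector maximizes her conditional expected utility. As in \cite{chen,ckk}, we consider \emph{conservative} equilibria, in which $b_i^s\le v_i^s$ always holds.

\begin{definition}[\cite{chen,dhang}]
A system is \emph{$\beta$-KL-expressive} if every advertiser always has at most $\kappa/\beta$ keywords adjacent to a query that she values positively. It is \emph{$c$-expected-homogeneous} if $v_i^q\le c\,\E[v_i^{q'}]$ almost surely, for every $i$ and all queries $q,q'$ adjacent to a common keyword. It is \emph{$c$-homogeneous} if instead $v_i^q\le c\,v_i^{q'}$ almost surely.
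\end{definition}

Let $\PE(c,\beta)$ be the supremum of $\E[\OPT]/\E[SW]$ over conservative Bayes-Nash equilibria of $\beta$-KL-expressive, $c$-expected-homogeneous systems. This is the quantity bounded in \cite{chen}. Define $\PH(c,\beta)$ in the same way for $c$-homogeneous systems. The two classes coincide under full information. The ordinary Bayesian GSP auction has one query and one keyword, so it is $1$-homogeneous and $1$-KL-expressive.

For $\theta>1$, let
\[
\mu(\theta)=\theta\ln\frac{\theta}{\theta-1}=\sum_{k\ge0}\frac{\theta^{-k}}{k+1}.
\]
This function decreases from $\infty$ to $1$. Equation \eqref{phi} reads $\Phi=c+r\mu(\Phi/c)$, so its solution is unique and is at least $c+r$. Comparison with geometric series gives
\begin{equation}\label{mu}
\frac{1}{1-1/(2\theta)}\le\mu(\theta)\le1+\frac1{2(\theta-1)}.
\end{equation}
Hence, for $r>0$, we have $\Phi-c-r\le\frac{rc}{2(\Phi-c)}\le\frac c2$. Thus $\Phi\le\frac32c+r$. For $c>1$, substituting $\theta=c/(c-1)$ shows that $\Phi\ge c^2/(c-1)$ if and only if $r\ge1/\ln c$.

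\section{Social Welfare Analysis}

In this section we fix a conservative Bayes-Nash equilibrium of a $\beta$-KL-expressive system.

\subsection{Upward Deviations}

For each $i$ and $s$ we will choose a measure $\lambda_i^s$ on $(0,v_i^s]$, determined by $v_i$ and $b_i$. Only its part above the current bid is used. Define
\[
D_i^s=\int_{(b_i^s,\,v_i^s]}\big(u_i^s(y,\mathbf b^s_{-i})-u_i^s(\mathbf b^s)\big)\,d\lambda_i^s(y),
\qquad D=\sum_{i,s}\omega_sD_i^s .
\]
The following lemma is the only use of the equilibrium condition in this section.

\begin{lemma}\label{eqm}
If every $\lambda_i^s$ has mass at most $\mu$, then $\E[D]\le r\mu\,\E[U]$.
\end{lemma}
\begin{proof}
Condition on $(v_i,b_i)$. Almost surely $b_i$ is a best response. If $b_i^s>0$, or if $i$ bids on fewer than $\kappa$ keywords, she may change her bid on $s$ alone. In that case $D_i^s$ has nonpositive conditional expectation.

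Otherwise she may abandon the least profitable of her $\kappa$ keywords and bid on $s$ instead. Thus every bid $y$ satisfies
\[
\E[\omega_su_i^s(y,\mathbf b^s_{-i})\mid v_i,b_i]\le\tfrac1\kappa\,\E[u_i\mid v_i,b_i].
\]
She is conservative, so she values the $\kappa$ keywords that she bids on. At most $r\kappa$ other keywords therefore have $v_i^s>0$. Integrate against $\lambda_i^s$, and sum over these keywords and over $i$.
\end{proof}

Next we bound the benchmark by an allocation in which each slot has capacity $c$.

\begin{lemma}\label{bench}
If the system is $c$-homogeneous or $c$-expected-homogeneous, there are weights $x^s_{ik}\ge0$ with $\sum_kx^s_{ik}\le1$ and $\sum_ix^s_{ik}\le c$ such that $\E[\OPT]=\E[B]$, where
\[
B=\sum_s\omega_s\sum_{i,k}w_kx^s_{ik}v_i^s .
\]
Under expected homogeneity the weights are deterministic.
\end{lemma}
\begin{proof}
Let $I_{ik}^q$ indicate that $i$ has slot $k$ in the optimal allocation for $q$. Draw $q\sim P_s$. In the homogeneous case $v_i^q\le cv_i^s$, and we take $x^s_{ik}=\E_q[v_i^qI_{ik}^q]/v_i^s$. In the other case $v_i^q\le c\E[v_i^s]$, and we take $x^s_{ik}=\E_{\mathbf v,q}[v_i^qI_{ik}^q]/\E[v_i^s]$. We read $0/0$ as $0$. The claims follow from $\sum_kI_{ik}^q=\sum_iI_{ik}^q=1$.
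\end{proof}

The $K$-th \emph{layer} is the click vector consisting of $K$ ones followed by zeros. Rankings and per-click prices do not depend on $w$. Hence each of $SW$, $\mathcal R$, $D$, $B$ and $\OPT$ is a combination of its values in the layers, with the nonnegative coefficients $w_K-w_{K+1}$. To prove a linear inequality among them, it suffices to consider one realization, one keyword and one layer.

When we do so, we drop $s$ and number the advertisers by rank, so that $b_1\ge b_2\ge\cdots$ and $b_{n+1}=0$. Write
\[
z=b_1,\qquad t=b_K,\qquad p=b_{K+1}.
\]
Advertiser $j$ is a \emph{winner} if $j\le K$ and $b_j>0$, and a \emph{loser} otherwise. Every loser bids at most $p$. Either there are $K$ winners or $t=0$. With $X_j=\sum_{k\le K}x_{jk}$, we have $X_j\le1$ and $\sum_jX_j\le cK$. Therefore
\begin{equation}\label{B}
B=\sum_jX_jv_j\le cK\tau+\sum_j(v_j-\tau)^+\qquad\text{for every }\tau\ge0 .
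\end{equation}

\begin{lemma}\label{layer}
Let $\Lambda_j(b)=\lambda_j((b,v_j])$ and $H_j(b)=\int_{(b,v_j]}(v_j-y)\,d\lambda_j(y)$.
\begin{enumerate}
\item[(a)] A loser has $D_j\ge H_j(t)$, and a winner has $D_j\ge H_j(b_j)-v_j\Lambda_j(b_j)$. The top winner has $D_1=0$.
\item[(b)] Suppose that every $H_j$ is $\sigma$-Lipschitz, and that $v_j\Lambda_j(b)\le\sigma(v_j-b)$ for $0\le b\le v_j$. Then
\[
\sigma SW+\sum_jD_j\ge\sigma Kt+\sum_jH_j(t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A bid $y\le v_j$ never gives negative utility, and gives at least $v_j-y$ if it wins. A loser wins with any $y>t$. A winner still wins with any $y>b_j$, and her current utility is at most $v_j$. Raising the top bid changes nothing. This proves (a).

For (b), each winner satisfies $\sigma v_j+D_j\ge\sigma b_j+H_j(b_j)\ge\sigma t+H_j(t)$. Add these inequalities to those of the losers.
\end{proof}

Our basic measure $\lambda^\theta$, for value $v$ and parameter $\theta>1$, has density $\theta/(v-y)$ on $(0,v/\theta)$. For $v>0$ its mass is $\mu(\theta)$. With $\gamma=1-1/\theta$ and $\ln^+=\max(\ln,0)$, it satisfies
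\begin{equation}\label{basic}
H(b)=(v-\theta b)^+,\qquad
v\Lambda(b)=\theta v\ln^+\frac{1-b/v}{\gamma}\le\frac{(v-\theta b)^+}{\gamma}.
\end{equation}
The inequality holds because the density is at most $\theta/(\gamma v)$.

\subsection{An Additive Bound}

\begin{theorem}\label{additive}
Both $\PE(c,\beta)$ and $\PH(c,\beta)$ are at most $\frac{e}{e-1}(c+r)$. With a single slot, both are at most $c+r$.
\end{theorem}
\begin{proof}
Use $\lambda^\theta$ with $\theta=\frac e{e-1}$, so that $\gamma=1/e$ and $\mu(\theta)=\theta$. Then
\[
v\Lambda(b)=\theta v\big(1+\ln(1-b/v)\big)^+\le\theta(v-b),
\]
so Lemma \ref{layer}(b) applies with $\sigma=c\theta$. Together with \eqref{B} at $\tau=\theta t$, it gives $c\theta\,SW+D\ge B$. Lemmas \ref{eqm} and \ref{bench} now yield
\[
\E[\OPT]\le c\theta\,\E[SW]+r\theta\,\E[U]\le\theta(c+r)\E[SW].
\]

With one slot only the layer $K=1$ occurs. Use a unit atom at $v_j$. Every loser has $D_j\ge(v_j-z)^+$, and the winner has $cv_1+D_1\ge cz+(v_1-z)$. By \eqref{B} at $\tau=z$, we get $c\,SW+D\ge B$. Conclude as before, with $\mu=1$.
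\end{proof}

\subsection{The Sharp Bound under Expected Homogeneity}

Under expected homogeneity each advertiser knows her weight $x_{j1}$ for the top slot. We let her add a truthful deviation in proportion to this weight.

\begin{theorem}\label{upper}
We always have $\PE(c,\beta)\le\Phi+1$. If $c>1$ and $\frac{c^2}{c-1}\le\Phi\le\frac{c^2}2$, then $\PE(c,\beta)\le\Phi$.
\end{theorem}
\begin{proof}
Take $(\rho,\sigma)=(\Phi+1,c+1)$ for the first claim, and $(\rho,\sigma)=(\Phi,c)$ for the second. Put $\theta=\rho/c$, $\gamma=1-1/\theta$, $\varepsilon=1/(2\theta)$ and $\mu=\mu(\theta)$. In both cases
\begin{equation}\label{param}
\sigma\ge c,\qquad\sigma\gamma\ge1,\qquad\sigma-c+c\varepsilon\ge1,\qquad\rho-\sigma\ge r\mu .
\end{equation}
Let $\lambda'$ be the sum of $\varepsilon\lambda^\theta$ and a unit atom at $v_j$ if $b_j<v_j/\theta$, and let $\lambda'=0$ otherwise. Its mass is at most $1+\varepsilon\mu\le\mu$, by \eqref{mu}. Write $x_j=x_{j1}$ and $x_j'=X_j-x_j\le1-x_j$. Advertiser $j$ uses the measure $x_j\lambda'+(1-x_j)\lambda^\theta$. We will prove that
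\begin{equation}\label{goal}
\sigma SW+(\rho-\sigma)\mathcal R+D\ge B .
\end{equation}
The theorem then follows from Lemmas \ref{eqm} and \ref{bench}, since $r\mu\le\rho-\sigma$ and $\mathcal R+U=SW$.

Fix a keyword and a layer. Define $A_j=D_j$ for a loser and $A_1=\sigma(v_1-z)$ for the top winner. For every other winner, define
\[
A_j=D_j+\sigma(v_j-b_j)+\theta(b_j-t).
\]
Since $\mathcal R=b_2+\dots+b_{K+1}$ and $\rho=c\theta\ge\theta$, the left side of \eqref{goal} is at least
\begin{equation}\label{lhs}
\sigma z+c(K-1)\theta t+(\rho-\sigma)p+\sum_jA_j .
\end{equation}
We proceed in two steps.

For the first step, consider an advertiser $j$ other than the top winner, and write $v=v_j$ and $b=b_j$. If she used $\lambda^\theta$ alone, then Lemma \ref{layer}(a), \eqref{basic} and $\sigma\gamma\ge1$ would give
\begin{equation}\label{ord}
A_j\ge(v-\theta t)^+ .
\end{equation}
If she used $\lambda'$ alone, we claim that
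\begin{equation}\label{top}
A_j\ge(v-z)^++\varepsilon(v-\theta t)^+-(\theta-1)p .
\end{equation}
Note that the bid $v$ gives her utility at least $(v-z)^+$. There are four cases.
\begin{enumerate}
\item She loses and $b<v/\theta$. Then $D_j\ge(v-z)^++\varepsilon(v-\theta t)^+$.
\item She loses and $b\ge v/\theta$. Then $v\le\theta p\le\theta t$ and $(v-z)^+\le(\theta-1)p$. The right side of \eqref{top} is therefore at most $0=A_j$.
\item She wins and $b<v/\theta$. By \eqref{basic},
\[
v\,\lambda'((b,v])\le v+\frac{v-\theta b}{\theta\gamma}=\frac{v-b}{\gamma}\le\sigma(v-b).
\]
Hence $D_j+\sigma(v-b)\ge(v-z)^++\varepsilon(v-\theta b)$. Adding $\theta(b-t)$ gives \eqref{top}.
\item She wins and $b\ge v/\theta$. Then $D_j=0$, while $\sigma(v-b)\ge(v-z)^+$ and $\theta(b-t)\ge(v-\theta t)^+$.
\end{enumerate}

For the second step, let $\Delta=(z-\theta t)^+$. Considering $v\ge z$ and $v<z$ separately shows that $(v-z)^++\varepsilon(v-\theta t)^+\ge v-z+\varepsilon\Delta$. As $A_j$ is affine in the measure, \eqref{ord} and \eqref{top} give
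\[
A_j\ge x_j\big(v_j-z+\varepsilon\Delta-(\theta-1)p\big)+x_j'(v_j-\theta t).
\]
For the top winner, the right side is at most $X_1(v_1-z)+(\varepsilon x_1+x_1')\Delta\le A_1+\Delta$. Now sum over $j$, using $\sum_jx_j\le c$, $\sum_jx_j'\le c(K-1)$ and $\varepsilon\Delta\le z$. We obtain
\[
\sum_jA_j\ge B-c\big(z-\varepsilon\Delta+(\theta-1)p\big)-c(K-1)\theta t-\Delta .
\]
Thus \eqref{lhs} is at least $B+(\sigma-c)(z-p)+(c\varepsilon-1)\Delta$. Since $z-p\ge\Delta$, this is at least $B$ by \eqref{param}.
\end{proof}

\subsection{Fully Expressive Homogeneous Systems}

For $0<\alpha\le1$, let $\ell_\alpha=1/(1+(c-1)\alpha)$ and $h_\alpha=c\ell_\alpha$. Then $(1-\alpha)\ell_\alpha+\alpha h_\alpha=1$. Let $\rho_\alpha$ be the unique $\rho>h_\alpha$ with
\begin{equation}\label{psi}
(1-\alpha)\ln\frac{\rho}{\rho-\ell_\alpha}+\alpha\ln\frac{\rho}{\rho-h_\alpha}=1 ,
\end{equation}
and put $\Psi(c)=\sup_\alpha\rho_\alpha$. Taking $\alpha\to0$ and $\alpha=1$ shows that $\Psi(c)\ge\max\{c,\frac e{e-1}\}$. Also $\Psi(c)\le\frac e{e-1}c$, so $\Psi(1)=\frac e{e-1}$.

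\begin{theorem}\label{full}
We have $\PH(c,1)\le\Psi(c)$. Moreover, $\Psi(c)=c$ for $c\ge2$.
\end{theorem}
\begin{proof}
Let $\rho=\Psi(c)$, and consider an advertiser with keyword value $v>0$. By homogeneity there is an $\alpha$ such that all the ratios $v^q/v$ lie in $[\ell_\alpha,h_\alpha]$. She uses the average, over $q\sim P_s$, of the measures with density $\rho/(v-y)$ on $(0,v^q/\rho)$. Then $H(t)=\E_q(v^q-\rho t)^+$, which is $\rho$-Lipschitz.

To check the other condition of Lemma \ref{layer}(b), scale so that $v=1$. For $b<1$, convexity in $v^q$ gives
\[
\frac{\Lambda(b)}\rho=\E_q\ln^+\frac{1-b}{1-v^q/\rho}
\le(1-\alpha)\ln^+\frac{1-b}{1-\ell_\alpha/\rho}+\alpha\ln^+\frac{1-b}{1-h_\alpha/\rho}.
\]
If $b\le\ell_\alpha/\rho$, the right side is at most $1+\ln(1-b)\le1-b$, because $\rho\ge\rho_\alpha$. Otherwise its first term vanishes. The function $\alpha\mapsto1-h_\alpha/\rho$ is concave, nonnegative at $0$, and at least $1/e$ at $1$. It is therefore at least $\alpha/e$. Since $\ln^+x\le x/e$, the second term is at most $1-b$.

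Lemma \ref{layer}(b) now gives, in each layer,
\[
\rho\,SW+\sum_jD_j\ge\E_q\Big[K\rho t+\sum_j(v_j^q-\rho t)^+\Big]\ge\E_q\sum_{k\le K}v^q_{[k]} .
\]
Lemma \ref{eqm} with $r=0$ proves the first claim.

For the second claim, let $c\ge2$, so that $\ell_\alpha\le1/(1+\alpha)$. At $\rho=c$ the left side of \eqref{psi} is at most
\[
\ln(1+\alpha)+(1-\alpha)\ln\frac2{1+2\alpha}+\alpha\ln\frac1\alpha
\le\alpha+(1-\alpha)\big(\ln2-\alpha+\sqrt\alpha\big)\le1 .
\]
Here we used $\ln(1+2\alpha)\ge\alpha$, $\alpha\ln\frac1\alpha\le\sqrt\alpha(1-\alpha)$ and $\sqrt\alpha-\alpha\le\frac14$. Hence $\rho_\alpha\le c$ for every $\alpha$.
\end{proof}

\section{Tightness Analysis}

In all our constructions each query matches one keyword. All keywords have the same probability, which we omit, and the queries of a keyword are equally likely. Unless we say otherwise, an advertiser's value is constant over the queries of a keyword, and unspecified values and bids are zero. The equilibria work for every tie-breaking order.

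\subsection{The Single-Slot Case}

\begin{theorem}\label{single}
With a single slot, the PoA is exactly $c+r$ under either homogeneity assumption. The lower bound holds for pure equilibria under full information.
\end{theorem}
\begin{proof}
The upper bound is in Theorem \ref{additive}. For the lower bound, let $w_1=1$ and choose a rational $r'\in[0,r]$ with $r'\kappa$ an integer. One advertiser has keyword value $1$ on $\kappa+r'\kappa$ keywords, and bids $1$ on the first $\kappa$. Nobody else values the remaining $r'\kappa$.

Each of the first $\kappa$ keywords has $d$ queries and $d-1$ further advertisers, who do not bid. Each of the $d$ advertisers on this keyword values a different query at $c\ell$ and the other queries at $\ell$, where $\ell=d/(d+c-1)$. All their keyword values are $1$, so nobody gains by deviating. The welfare is $\kappa$ and the optimum is $\kappa(c\ell+r')$. Let $d\to\infty$ and $r'\to r$.
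\end{proof}

\subsection{Making GSP Behave Like a First-Price Auction}

The other lower bounds use a keyword on which a deviating advertiser pays almost her own bid. We call it a \emph{ladder}.

Fix $\gamma\in(0,1)$, integers $m,L\ge2$, and a real $M\ge2$. Put $\delta=(1-\gamma)/(m+1)$. For $0\le j\le m$, put
\[
\xi_j=(j+1)\delta,\qquad F_j=\frac{\gamma}{1-\xi_j}.
\]
Since $F_m=1$, the numbers $F_j$ form a distribution function $F$ on $\{0,\dots,m\}$. Let $t_0=0$ and $t_j=\xi_j+\delta/2$ for $j\ge1$. We take $m$ large enough that $t_m<1$. Let $a_i=\delta/i$ for $1\le i\le L$, and let $a_{L+1}=0$. There are $T=m+1+L$ slots of positive weight:
\[
w_1=M,\qquad w_2=\dots=w_{m+1}=1,\qquad
w_{m+1+i}=\frac{1-\delta}{1-a_{i+1}}\in[1-\delta,1).
\]

A random state $J$ has full support on $\{0,\dots,m\}$. For a large $V\ge2$, the \emph{residents} of the ladder are as follows.
\begin{itemize}
\item A \emph{guard} has value $V$ and bids $V$.
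\item For $1\le k\le m$, \emph{setter} $k$ has value $V$ and bids $\xi_k$ when $J<k$. Otherwise her value is zero.
\item There are $T+1$ \emph{blockers}, each with value and bid $t_J$.
\end{itemize}
Their total welfare is at most $(M+m)V+Tt_J$. A \emph{visitor} is an advertiser with keyword value $1$ whose conditional distribution of $J$ is $F$. The ladder is \emph{closed} if only residents bid. It is \emph{open} if all other bids are at most $\delta$, and in state $0$ they are exactly $a_1,\dots,a_L$.

\begin{lemma}\label{ladder}
Let $V$ be large enough in terms of $\gamma$, $m$ and the distribution of $J$. Then, in an open or closed ladder, all residents play best responses. In a closed ladder, no bid gives a visitor expected utility above $F_0$. In an open ladder, a visitor who bids $a_i$ plays a best response.
\end{lemma}
\begin{proof}
The guard earns at least $M(V-1)\ge V$, which no lower slot can beat. The top slot costs anyone else $V$ per click, so we may disregard it. A blocker pays at least $t_J$ for any slot of positive weight, whatever she bids, because another blocker is ranked below her.

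When setter $k$ has positive value, she holds a slot of weight $1$ at a price below $1$. With a bid above $\xi_{k-1}$, she either loses or pays at least her current price. For $k\ge2$, a bid of at most $\xi_{k-1}$ forfeits her slot in state $k-1$. This costs at least $\Pr[J=k-1](V-1)$ and saves at most $1$. For $k=1$, lowering her price requires falling to a slot of weight at most $w_{m+2}=\frac{1-\delta}{1-\delta/2}<1$. Neither deviation is profitable for large $V$.

Suppose that a visitor bids $y\in[t_j,t_{j+1})$, where $j\ge1$ and $t_{m+1}=\infty$. She can win only if $J\le j$. She then pays at least $\xi_j$, because setter $j$ is below her if $J<j$, and a blocker is below her if $J=j$. Her expected utility is at most $F_j(1-\xi_j)=\gamma\le F_0$. With a bid $y<t_1$ she can win only in state $0$, and so earns at most $F_0$.

In an open ladder, the bid $a_i$ earns $w_{m+1+i}(1-a_{i+1})=1-\delta$ in state $0$. Its expected utility is thus $F_0(1-\delta)=\gamma$. In state $0$, any slot costs a deviating visitor at least the price paid by its current occupant, and so gives her at most $1-\delta$. Hence no bid earns more than $\gamma$.
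\end{proof}

If $J$ has distribution $F$ and $m\to\infty$, the distribution function of $t_J$ tends to $F_\infty(t)=\gamma/(1-t)$ on $[0,1-\gamma]$. This law has an atom $\gamma$ at zero. For $t>0$ it satisfies
\begin{equation}\label{dF}
t\,dF_\infty=dF_\infty-\frac{\gamma\,dt}{1-t}.
\end{equation}

\subsection{Fully Expressive Systems and the GSP Auction}

\begin{theorem}\label{fulltight}
For every $c\ge1$, we have $\PH(c,1)=\Psi(c)$.
\end{theorem}
\begin{proof}
By Theorem \ref{full} and continuity, it suffices to approach $\rho=\rho_\alpha$ for each rational $\alpha=d'/d$. Write $\ell=\ell_\alpha$ and $h=h_\alpha$. Use one open ladder with $d$ queries, $M=2$ and $\gamma=1-h/\rho$. Call state $j$ \emph{low} if $t_j\le\ell/\rho$, and \emph{high} otherwise. Its probability is proportional to $F_j-F_{j-1}$ if it is low, and to $\alpha(F_j-F_{j-1})$ if it is high. Here $F_{-1}=0$.

Identify the queries with $\mathbb Z_d$, and add advertisers $(i,g)$ for $1\le i\le L$ and $g\in\mathbb Z_d$. When present, advertiser $(i,g)$ values the queries $g+1,\dots,g+d'$ at $h$ and the others at $\ell$, and she bids $a_i$. When absent, she has value zero. In a low state, one uniformly random advertiser $(i,g)$ is present for each $i$. In a high state, each of these advertisers is present independently with probability $1/d'$.

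The probability of being present is thus $1/d$ in low states and $1/(\alpha d)$ in high states. By Bayes' rule, each present advertiser is a visitor. Lemma \ref{ladder} shows that the bids form an equilibrium.

In a low state the optimum is at least $(1-\delta)L$. In a high state, the law of large numbers shows that each query has $(1+o(1))L$ advertisers of value $h$. The optimum is then at least $(1-\delta-o(1))hL$. The visitors obtain welfare at most $L$ in state $0$, and none in the other states.

Divide by $L$, and let $L\to\infty$ and then $m\to\infty$. Put $A=F_\infty(\ell/\rho)=\frac{\rho-h}{\rho-\ell}$. Up to a common normalizing factor, the optimum is at least $A+\alpha h(1-A)$. The welfare is at most
\[
\gamma+\int_0^{\ell/\rho}t\,dF_\infty+\alpha\int_{\ell/\rho}^{h/\rho}t\,dF_\infty=(1-\alpha)A+\alpha-\gamma ,
\]
by \eqref{dF} and \eqref{psi}. Finally, $1-\alpha h=(1-\alpha)\ell$ gives
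\[
\rho\big((1-\alpha)A+\alpha-\gamma\big)-\big(A+\alpha h(1-A)\big)
=(1-\alpha)\big(A(\rho-\ell)-(\rho-h)\big)=0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{gsp}
The Bayes-Nash PoA of the GSP auction with correlated values and conservative bidders is exactly $e/(e-1)$.
\end{corollary}
\begin{proof}
Use Theorem \ref{additive} with $c=\beta=1$, and the last construction with $c=d=d'=1$.
\end{proof}

The upper bound also holds in the more general model of \cite{ckk}, which has private signals and random quality factors. In Lemma \ref{eqm} we condition on the signal as well. Multiplying an advertiser's value and bids by her quality factor maps $\lambda^\theta$ to the measure $\lambda^\theta$ for her effective value, so the pointwise inequalities are unchanged. Treating recommended bids as signals covers correlated equilibria.

\subsection{Expected Homogeneity}

\begin{theorem}\label{main}
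For all $c$ and $\beta$,
\[
\max\{c+r,\ \Phi-3\}\le\PE(c,\beta)\le\Phi+1\le\tfrac32c+\tfrac1\beta .
\]
If $c>1$ and $\frac{c^2}{c-1}\le\Phi\le\frac{c^2}2$, then $\PE(c,\beta)=\Phi$. In particular, equality holds when $c>3$ and $1/\ln c\le r\le c(c-3)/2$.
\end{theorem}
\begin{proof}
The upper bounds come from Theorem \ref{upper}, and the bound $c+r$ comes from Theorem \ref{single}. The last sentence follows from the estimates in Section 2. We prove the remaining lower bounds in two steps. In both steps $\gamma=1-c/\Phi\ge1/c$, and in particular $r>0$.

For the first step, suppose that $\frac{c^2}{c-1}\le\Phi\le\frac{c^2}2$. Choose rationals $c'=d/d'\in[1,c]$ and $r'\in(0,r]$. Choose $\kappa$ so that $r'\kappa$ is an integer, and let $L$ be a multiple of $d'$. Every keyword has $d$ queries, arranged in a cycle.

We say that a group of advertisers has \emph{spread value} $v$ on a keyword if each member values an interval of $d'$ queries at $c'v$, and the other queries at zero. The intervals are laid end to end around the cycle, from an independent uniformly random starting point. Each member has keyword value $v$ and expected value $v$ on every query. Spread values are therefore $c$-expected-homogeneous.

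The system has three kinds of keywords, all with the click weights of the ladder.
\begin{itemize}
\item There are $r'\kappa$ closed ladders. Each has its own residents and a state with distribution $F$. One group of $c'L$ visitors has spread value $1$ on all the ladders. Each query of a ladder is thus worth $c'$ to exactly $L$ visitors.
\item Each visitor has $\kappa$ \emph{home} keywords, on which her value and her bid are $F_0/M$. On each home keyword, a new group of $d$ advertisers has spread value $F_0/M$ and does not bid.
\item Each member of these new groups has $\kappa$ private keywords, on which her value and her bid are $F_0/M^2$.
\end{itemize}
Nobody values more than $\kappa+r'\kappa\le\kappa/\beta$ keywords. A visitor earns $F_0$ on each home keyword, and by Lemma \ref{ladder} she can earn no more on a ladder. A member of a new group earns $F_0/M$ on each private keyword. On the home keyword that she values, she could earn zero in the top slot and $F_0/M$ in the second slot. Hence the bids form an equilibrium.

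It remains to check expected homogeneity for the residents. The guard's value is deterministic. A setter has value $V$ with probability at least $F_0>\gamma\ge1/c$. For the blockers, as $m\to\infty$ we have $t_m\to1-\gamma$ and
\[
\E[t_J]\to\bar t:=\int_0^{1-\gamma}\frac{1-\gamma-t}{1-t}\,dt
=1-\gamma+\gamma\ln\gamma>\frac{(1-\gamma)^2}2 .
\]
Since $c(1-\gamma)=c^2/\Phi\ge2$, we have $t_m\le c\,\E[t_J]$ for large $m$.

The optimum and the welfare satisfy
\begin{align*}
\E[\OPT]/\kappa&\ge r'(1-\delta)c'L+c'L\cdot c'F_0,\\
\E[SW]/\kappa&\le r'\big((M+m)V+T\,\E[t_J]\big)+c'LF_0\big(1+d\kappa/M\big).
\end{align*}
Let $L$, $M$ and $m$ tend to infinity in this order, and then let $c'\to c$ and $r'\to r$. The ratio of these bounds tends to $(rc+c^2\gamma)/(r\bar t+c\gamma)$. Equation \eqref{phi} says that $r\ln(1/\gamma)=c(\Phi-c)/\Phi$, which gives
\begin{equation}\label{ident}
r\bar t+c\gamma=(rc+c^2\gamma)/\Phi .
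\end{equation}
The limiting ratio is therefore $\Phi$.

For the second step, we prove the bound $\Phi-3$ in the remaining cases. If $c\le6$, then $\Phi-3\le c+r$. If $c>6$ and $\Phi<c^2/(c-1)$, then $\Phi<c+2$. So assume that $c>6$ and $\Phi>c^2/2$. Only the expected homogeneity of the blockers can now fail, and we repair it by pooling them.

First, couple the states of the ladders so that at most $\lceil r'\kappa(1-F_0)\rceil$ of them are nonzero. To do so, place the ladders at equally spaced points of a randomly rotated circle of length $1$. Give a nonzero state to those in a fixed half-open arc of length $1-F_0$. Since $r'(1-F_0)\le rc/\Phi\le c$, at most $\lceil c\rceil\kappa$ states are nonzero.

Next, replace the blockers by $\lceil c\rceil+2$ teams of $T+1$ advertisers each. Two teams, chosen uniformly and independently of the states, are \emph{idle}. The other teams divide the ladders with nonzero states among themselves, at most $\kappa$ per team, and act as the blockers there. An idle advertiser has value $t_m$ on every ladder, but does not bid on any. Instead she bids truthfully on $\kappa$ private keywords, which are worth $t_m/M$ to her when she is idle and zero otherwise. Each of them gives her utility $t_m$, which no ladder can exceed.

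The bids still form an equilibrium, and the system is still $\beta$-KL-expressive. A team is idle with probability $2/(\lceil c\rceil+2)\ge1/c$, so its members are $c$-expected-homogeneous. The welfare increases by $2(T+1)\kappa t_m$, which adds $2c/\Phi$ to the limiting denominator. By \eqref{ident}, the limiting ratio is
\[
\Phi-\frac{2\Phi}{r+c\gamma+2}.
\]
This is at least $\Phi-3$, because $c\gamma=c-c^2/\Phi>c-2$ and $\Phi\le\frac32(c+r)$.
\end{proof}

\section{Related Works}

The closest work falls into three groups.

The first group studies the efficiency of GSP. Paes Leme and Tardos \cite{plt} bounded its Bayes-Nash PoA by $8$, and Lucier and Paes Leme \cite{lpl} treated correlated values. Caragiannis et al.\ \cite{ckk} obtained $2.927$ for Bayes-Nash equilibria and $2.310$ for mixed and coarse correlated equilibria under full information. They also placed the pure PoA between $1.259$ and $1.282$. Recently, Kroll, Sch\"afer and Tsikiridis \cite{kst} showed that $2.310$ is tight for coarse correlated equilibria when overbidding is excluded only in expectation. Our results improve the Bayes-Nash, mixed and correlated bounds. They do not apply to coarse equilibria, because our deviations depend on the current bid.

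The second group studies broad match. Homogeneity is due to Dhangwatnotai \cite{dhang}, who analyzed standard broad match with one slot. The \textsf{PBM-GSP} mechanism, expected homogeneity and KL-expressiveness are due to Chen et al.\ \cite{chen}. The exchange of keywords in Lemma \ref{eqm} adapts their argument for pure equilibria. They observed that their single-slot pure bound $c/\beta$ is tight in each factor. This agrees with Theorem \ref{single}, since $c/\beta=c+r$ exactly when $c=1$ or $\beta=1$.

The third group concerns first-price auctions and smoothness. Deviations with density proportional to $1/(v-y)$ are standard \cite{lpl,st}. Reasoning about bids above a player's current bid appears in the work of Hartline, Hoy and Taggart \cite{hht}, and in the analysis of correlated equilibria by Feldman, Lucier and Nisan \cite{fln}. The distribution $F_\infty$ comes from Syrgkanis's tight example for first-price auctions with correlated values \cite{syr}. The setters in our ladder are what make this distribution effective under second prices.

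\section{Conclusion}

We have shown that the Bayes-Nash PoA of \textsf{PBM-GSP} has order $c+1/\beta$, and that the Bayes-Nash PoA of GSP is $e/(e-1)$. Table \ref{summary} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}\hline
Setting & Previous upper bound & This paper\\\hline
Expected homogeneity, all $c,\beta$ & $\frac e{e-1}c(1+\frac1\beta)$ & in $[\Phi-3,\Phi+1]$\\
\quad with $c>3$, $\frac1{\ln c}\le r\le\frac{c(c-3)}2$ & $\frac e{e-1}c(1+\frac1\beta)$ & exactly $\Phi$\\
Single slot, Bayesian & $c(1+\frac1\beta)$ & exactly $c+\frac1\beta-1$\\
Single slot, pure & $c/\beta$ & exactly $c+\frac1\beta-1$\\
Homogeneity, $\beta=1$ & -- & exactly $\Psi(c)$\\
Ordinary GSP, Bayesian & $2.927$ & exactly $\frac e{e-1}$\\\hline
\end{tabular}
\caption{Summary of the social welfare analysis.}\label{summary}
\end{table}

Three questions remain. First, outside the range in Theorem \ref{main}, we know $\PE$ only up to an additive constant. The formula $\Phi$ cannot be exact everywhere: at $c=\beta=1$ it equals $1$, while the pure PoA of GSP is at least $1.259$ \cite{ckk}. Second, for $\beta<1$ and several slots, we know $\PH$ only up to a factor $e/(e-1)$. Third, our multi-slot lower bounds use correlated values, and the PoA with independent values may be smaller.

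\begin{thebibliography}{99}
\bibitem{ckk} I. Caragiannis, C. Kaklamanis, P. Kanellopoulos, M. Kyropoulou, B. Lucier, R. Paes Leme and \'E. Tardos. Bounding the inefficiency of outcomes in generalized second price auctions. \emph{Journal of Economic Theory} 156, 2015. arXiv:1201.6429.
\bibitem{chen} W. Chen, D. He, T.-Y. Liu, T. Qin, Y. Tao and L. Wang. Generalized second price auction with probabilistic broad match. \emph{EC}, 2014. arXiv:1404.3828.
\bibitem{dhang} P. Dhangwatnotai. Multi-keyword sponsored search. \emph{EC}, 2011.
\bibitem{fln} M. Feldman, B. Lucier and N. Nisan. Correlated and coarse equilibria of single-item auctions. \emph{WINE}, 2016.
\bibitem{hht} J. Hartline, D. Hoy and S. Taggart. Price of anarchy for auction revenue. \emph{EC}, 2014.
\bibitem{kst} T. Kroll, G. Sch\"afer and A. Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532, 2026.
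\bibitem{lpl} B. Lucier and R. Paes Leme. GSP auctions with correlated types. \emph{EC}, 2011.
\bibitem{plt} R. Paes Leme and \'E. Tardos. Pure and Bayes-Nash price of anarchy for generalized second price auction. \emph{FOCS}, 2010.
\bibitem{syr} V. Syrgkanis. \emph{Efficiency of Mechanisms in Complex Markets}. PhD thesis, Cornell University, 2014.
\bibitem{st} V. Syrgkanis and \'E. Tardos. Composable and efficient mechanisms. \emph{STOC}, 2013.
\end{thebibliography}

\end{document}
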